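\documentclass[prl,aps,onecolumn,a4paper]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Edge line shape in the dynamic spin structure factor of the Yang-Gaudin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamic spin structure factor of one-dimensional spin-$1/2$ bosons with point-like repulsion is calculated in a finite frequency interval above the magnon threshold. For any coupling, and for all but finitely many momenta in the first zone, we prove that its thermodynamic limit is $\Omega^\Delta$ times a convergent power series in $\Omega$ and $\Omega\ln\Omega$, where $\Omega$ is the distance to the threshold. The amplitude of the singularity is found explicitly, and the leading corrections $(\Omega\ln\Omega)^n$ are summed to all orders. The derivation combines the Bethe Ansatz with a growth process on Young diagrams and uses no effective field theory.
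\end{abstract}

\maketitle

An excitation created in a one-dimensional quantum fluid is accompanied by a cloud of soft sound waves, whose number grows without bound with the size of the system. At low energies this cloud is described by Luttinger liquid theory~\cite{giamarchi}. At finite energies it turns the quasiparticle poles of response functions into power-law edges~\cite{review},
\begin{equation}
\mathcal S(k,\omega)\simeq c(k)\,\vartheta(\Omega)\,\Omega^{\Delta(k)},\qquad \Omega=\omega-\omega_-(k). \label{edge}
\end{equation}
Here $\vartheta$ is the step function and $\omega_-(k)$ is the lowest excitation energy at momentum $k$.

The leading term~\eqref{edge} has been studied by several methods. The exponents follow from the mobile impurity model~\cite{pustilnik}, whose parameters are fixed in integrable systems by the Bethe Ansatz (BA)~\cite{exponents}. Amplitudes were extracted from finite-size form factors for the Lieb-Liniger, Calogero-Sutherland and XXZ models~\cite{shashi}. For the Lieb-Liniger gas both were recovered by summing form factors, with the phase shifts held fixed within the soft cloud~\cite{kkmst}. For the XXZ chain, Kozlowski~\cite{kozlowski} rigorously extracted the leading singularities of the individual terms of a form factor series, whose construction rests on unproved hypotheses. To go beyond Eq.~\eqref{edge} one must take into account that the cloud changes the phase shifts which govern its own emission.

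In the ferromagnetic Bose gas the edge of the spin structure factor is set by the magnon. Its exponent was first found at strong repulsion~\cite{zcg07,matveev} and was related to the magnon dispersion by Kamenev and Glazman~\cite{kamenev}. Zvonarev, Cheianov and Giamarchi~\cite{zcg09} obtained $\Delta(k)$ in the Yang-Gaudin model at arbitrary coupling and momentum, by matching the BA spectrum to an effective theory. Determinant formulas for the finite-size form factors were found later~\cite{pozsgay,pakuliak}. These works do not give the amplitude at finite coupling or the line shape beyond the leading power.

In this paper we calculate the line shape to all orders. We take any repulsion and any $0<k<2k_F$ for which the two phase shifts $\nu_\pm$ defined below are not integers. This excludes finitely many momenta. We prove that there is an $\Omega_0>0$ such that for $\Omega<\Omega_0$ the thermodynamic limit of $\mathcal S$ exists and equals
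\begin{equation}
\mathcal S(k,\omega)=\vartheta(\Omega)\,\Omega^{\Delta(k)}\,\Phi(\Omega,\Omega\ln\Omega), \label{main}
\end{equation}
where $\Phi(\Omega,y)$ is holomorphic for $|\Omega|<\Omega_0$ and all complex $y$. Our main result is Eq.~\eqref{main} together with the expressions \eqref{Phi}--\eqref{amp} for $\Phi$, $\Phi(0,y)$ and $c(k)$.

The Yang-Gaudin model~\cite{gaudin} describes $N=\rho_0L$ spin-$1/2$ bosons on a ring of length $L$, with
\begin{equation}
H=-\sum_j\partial_{x_j}^2+2g\sum_{j<l}\delta(x_j-x_l),\qquad g>0 .
\end{equation}
Let $|\!\Uparrow\rangle$ be the fully polarized ground state, $E_0$ its energy, $k_F=\pi\rho_0$, and $s_+=\psi_\uparrow^\dagger\psi_\downarrow=s_-^\dagger$. The structure factor is
\begin{equation}
\mathcal S(k,\omega)=\int dx\,dt\,e^{i(\omega t-kx)}\langle\Uparrow\!|s_+(x,t)s_-(0,0)|\!\Uparrow\rangle
=2\pi\sum_fW_f\,\delta(\omega-E_f+E_0). \label{spectral}
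\end{equation}
The sum runs over normalized eigenstates with one down spin and momentum $k$, and $W_f=L|\langle\Uparrow\!|s_+(0)|f\rangle|^2$. By the thermodynamic limit we mean the weak limit of the measure $\mathcal S\,d\omega$ along allowed momenta $k+O(1/L)$. Constants $C$ may depend on $g$, $\rho_0$ and $k$.

We begin with the functions that describe the infinite system~\cite{lieb,zcg09}. Put $\theta(\lambda)=2\arctan(\lambda/g)$ and $\mathcal K=\theta'/2\pi$. The dressing $f^d$ of a function $f$ is defined by
\begin{equation}
f^d(\lambda)-\int\mathcal K(\lambda-\lambda')f^d(\lambda')\,d\lambda'=f(\lambda). \label{dress}
\end{equation}
Integrals over quasimomenta run over the Fermi sea $[-\Lambda,\Lambda]$ unless stated otherwise. We write $Z=1^d$ and $p(\lambda)=\int_0^\lambda Z$, and fix $\Lambda$ by $p(\Lambda)=k_F$. The quasienergy $\varepsilon=(\lambda^2-\mathrm{const})^d$ vanishes at $\pm\Lambda$, so that $\varepsilon'=(2\lambda)^d$. The velocity is $v=\varepsilon'/Z$, the sound velocity is $v_s=v(\Lambda)$, and the Luttinger parameter is $K=Z(\Lambda)^2$. The resolvent $R(\cdot,\lambda')$ is the dressing of $\mathcal K(\cdot-\lambda')$. A magnon of rapidity $\xi$ has momentum $q(\xi)$ and energy $\omega_-$ given by
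\begin{equation}
\chi(\lambda)=\frac12+\frac{\theta(2\lambda-2\xi)}{2\pi},\qquad q(\xi)=\int\chi\,dp,\qquad \omega_-(q(\xi))=\int\chi v\,dp . \label{magnon}
\end{equation}
At $q(\xi)=k$ we set
\begin{equation}
\nu=\chi^d,\qquad \nu_\pm=\nu(\pm\Lambda),\qquad \Delta=\nu_+^2+\nu_-^2-1 . \label{Delta}
\end{equation}
This is the exponent of Ref.~\cite{zcg09}, whose shift function is $-\nu$. As $k$ goes from $0$ to $2k_F$, both $\nu_\pm$ increase strictly from $0$ to $\sqrt K$. At most $2\sqrt K$ momenta are therefore excluded.

We shall need the inequality $v'>0$, which was assumed in Ref.~\cite{kkmst}. To prove it, let the sea be a variable interval $[\alpha,\beta]$. Consider the two functions $w=f^d/Z$ with $f=2\lambda$ and $f=\mathcal K(\lambda-\beta)$, and call the second one $w_0$. Differentiating Eq.~\eqref{dress}, and using $\partial_\alpha f^d=-R(\cdot,\alpha)f^d(\alpha)$ and the reflection symmetry $R(\lambda,\alpha)=Z(\lambda)w_0(\alpha+\beta-\lambda)$, one finds
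\begin{align}
Z(\lambda)w'(\lambda)&=f'(\lambda)+\int_\alpha^\beta\mathcal K'(\lambda-\lambda')Z(\lambda')[w(\lambda')-w(\lambda)]\,d\lambda', \label{mono1}\\
-\partial_\alpha[Z(\lambda)w'(\lambda)]&=Z(\lambda)Z(\alpha)\,w_0'(\alpha+\beta-\lambda)\,[w(\lambda)-w(\alpha)]. \label{mono2}
\end{align}
Suppose that both functions are nondecreasing on the sea for all lengths $\beta-\alpha\le\ell_*$. If $\ell_*>0$, Eq.~\eqref{mono1} gives $w'(\alpha)>0$ at these lengths and, by continuity, at slightly larger ones. The same holds if $\ell_*=0$, because $f'(\alpha)$ is at least of the order of the length and the integral is of the order of its cube. Now integrate Eq.~\eqref{mono2} starting from $\alpha=\lambda$. The largest negative part of the two derivatives $w'$, as a function of the length, is bounded by a constant times its own integral. By Gronwall's inequality it vanishes slightly beyond $\ell_*$, and hence at all lengths. Equations \eqref{mono1} and \eqref{mono2} then give $Zv'\ge2$ in the sea, and Eq.~\eqref{mono1} extends this to the real line. By Eq.~\eqref{magnon}, $\omega_-'$ is the average of $v$ with the positive weight $\chi'dp$. Therefore
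\begin{equation}
V_r=v_s-r\,\omega_-'(k)>0,\qquad r=\pm .
\end{equation}

Consider next the eigenstates at finite $L$~\cite{gaudin}. In the sector $0<x_1<\dots<x_N<L$ put
\begin{equation}
\psi_\lambda=\sum_{\text{permutations of }\lambda}\ \prod_{j<l}\Big(1+\frac{ig}{\lambda_j-\lambda_l}\Big)e^{i\sum_j\lambda_jx_j}. \label{wave}
\end{equation}
The wave function with the down spin in the $m$th place is obtained by inserting $(\lambda_m-\xi+ig/2)^{-1}\prod_{j<m}e^{2\pi i\chi(\lambda_j)}$ under the sum. The BA equations are
\begin{equation}
\frac{L\lambda_j}{2\pi}+\sum_l\frac{\theta(\lambda_j-\lambda_l)}{2\pi}-\chi(\lambda_j)=I_j,\qquad \sum_j\chi(\lambda_j)=J, \label{BA}
\end{equation}
with increasing $I_j\in\mathbb Z+(N+1)/2$ and $J=0,\dots,N-1$. The value $J=0$ stands for $\chi\equiv0$, with wave function $\psi_\lambda$ for every $m$. The energy is $\sum\lambda_j^2$ and the momentum is $2\pi(J+\sum I_j)/L$. The state $|\!\Uparrow\rangle$ has the wave function $\psi_\mu$, where $\mu$ solves Eq.~\eqref{BA} with $J=0$ and $I_j^0=j-(N+1)/2$.

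These states form a basis, as can be seen by adapting the continuity argument of Dorlas~\cite{dorlas}. Eliminate $\xi$ using the second of Eqs.~\eqref{BA}. The Jacobian $\mathcal H=\partial I/\partial\lambda$ is then $L/2\pi$ plus a graph Laplacian with weights $\mathcal K(\lambda_j-\lambda_l)-\chi_j'\chi_l'/\sum_m\chi_m'$, where $\chi_j'=\chi'(\lambda_j)$ and the last term is absent for $J=0$. The weights are nonnegative, since
\[
\frac1{\chi_j'}+\frac1{\chi_l'}=\frac{2\pi}g\Big[(\lambda_j-\xi)^2+(\lambda_l-\xi)^2+\frac{g^2}2\Big]\ge\frac1{\mathcal K(\lambda_j-\lambda_l)} .
\]
Thus $\lambda\mapsto I$ is a diffeomorphism of $\mathbb R^N$, and its inverse has Lipschitz constant $2\pi/L$ in the $\ell^1$ and $\ell^\infty$ norms. The map is monotone and commutes with permutations, so the $\lambda_j$ are strictly increasing. Different $(I,J)$ give different sets $\lambda$, and hence linearly independent states.

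To count them, put $m_j=I_j-I_j^0+1$ for $j>N-J$ and $m_j=I_j-I_j^0$ otherwise. As $g\to0$, the trial points $2\pi m_j/L+j\epsilon$ solve Eq.~\eqref{BA} up to $O(\epsilon)$ for any $\epsilon>0$. Hence $\lambda_j\to2\pi m_j/L$. A pair $(I,J)$ amounts to a nondecreasing sequence of integers $m_j$ with one of its distinct values marked. These are exactly the labels of free boson states with one down spin. The eigenvalues of $H$ lie on branches analytic for $g\ge0$~\cite{kato}, and the BA energies are analytic for $g>0$. The count at $g=0$ shows that they exhaust all branches with their multiplicities.

We now determine which states lie near the threshold. Write $\sigma(f)=\sum_j[f(\lambda_j)-f(\mu_j)]$ and
\begin{equation}
\mathcal N(\lambda)=\frac{L\lambda+\sum_j\theta(\lambda-\mu_j)}{2\pi},\qquad \hat\nu(\lambda)=\chi(\lambda)-\frac{\sigma[\theta(\lambda-\cdot)]}{2\pi}, \label{count}
\end{equation}
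so that $\mathcal N(\lambda_j)-\hat\nu(\lambda_j)=I_j$. By the midpoint rule, the points $p^{-1}(2\pi I_j^0/L)$ solve the ground state equations up to $O(1/L)$. They differ from $\mu_j$ by $O(L^{-2})$, and $\sum f(\mu_j)=(L/2\pi)\int f\,dp+O(1/L)$ for smooth $f$. For large $L$ and any state, the slope of $\mathcal N-\hat\nu$ lies between $L/4\pi$ and $CL$, and its higher derivatives are $O(L)$. The points where it takes values in $\mathbb Z+(N+1)/2$ are called vacancies. Substitute Eq.~\eqref{dress} into $\sum f(\lambda_j)$, use $\sum_j\mathcal K(\lambda-\lambda_j)=(\mathcal N-\hat\nu+\chi)'-L/2\pi$, and replace the integral against $(\mathcal N-\hat\nu)'$ by a sum over vacancies. This gives
\begin{equation}
\sigma(f)=\sum_{\rm outside}f^d-\sum_{\rm empty}f^d-\int f^d\chi'\,d\lambda+O(1). \label{exactsum}
\end{equation}
The first sum is over the $\lambda_j$ outside the sea and the second is over the empty vacancies inside it. The remainder is uniform over all states, and it is $O(1/L)$ if $f^d(\pm\Lambda)=0$.

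For $f^d=\varepsilon$ all three contributions to Eq.~\eqref{exactsum} are nonnegative. In a state with $E-E_0=O(1)$ the sum of $\big||\lambda|-\Lambda\big|$ over the outside and empty points is therefore bounded, and there are $O(\sqrt L)$ such points. The cases $f=1$ and $f=2\lambda$, where $\sigma(f)$ is $0$ and $2k$, show that the numbers of outside and empty points differ by $O(1)$ on each half-line. It follows that $\hat\nu$ and its derivatives are bounded, and that the vacancy with quantum number $I$ lies at $p^{-1}(2\pi I/L)+O(1/L)$. Defining
\[
\tau(f)=\sum_j\big[f\big(p^{-1}(2\pi I_j/L)\big)-f\big(p^{-1}(2\pi I_j^0/L)\big)\big]=\int_{\mathbb R}hf'\,d\lambda ,
\]
we obtain
\begin{equation}
E-E_0=\omega_-(q(\xi))+\tau(\varepsilon)+O(L^{-1/2}),\qquad k=q(\xi)+\tau(p)+O(1/L). \label{EP}
\end{equation}
The integer-valued function $h$ falls by one at each particle and rises by one at each hole. It is nonpositive to the left of the sea, nondecreasing inside, and nonnegative to the right.

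Let $\chi_0$ be the function $\chi$ of the magnon with momentum $k$. Put $\tilde h=h+\chi-\chi_0$ in the sea and $\tilde h=h$ outside. In the sea $\chi-\chi_0$ has a constant sign and $|\chi-\chi_0|\le1-c_0$, with $c_0>0$ independent of $\xi$. Hence $|\tilde h|\ge c_0|h|$, and there is a point $\lambda_*\in[-\Lambda,\Lambda]$ with $\tilde h\le0$ on its left and $\tilde h\ge0$ on its right. Equations~\eqref{EP} become $\int_{\mathbb R}\tilde h\,dp=O(1/L)$ and
\begin{equation}
E-E_0-\omega_-(k)=\int_{\mathbb R}|v-v(\lambda_*)|\,|\tilde h|\,dp+o(1). \label{gap}
\end{equation}
In particular, the magnon is the threshold. Suppose that the left-hand side is below $\Omega_0$ and, by symmetry, that $\lambda_*\ge0$. Since $v'>0$, the integral of $|\tilde h|$ over $\lambda<-\Lambda/2$ is $O(\Omega_0)$. On $[-\Lambda/2,\lambda_*]$ the function $|\tilde h|$ is at most a constant times its minimum on $[-\Lambda,-\Lambda/2]$. Indeed, $|h|$ is nonincreasing on $[-\Lambda,\lambda_*]$, and any two values of $\chi-\chi_0$ in the sea have a bounded ratio because $\partial_\xi\chi$ is a Lorentzian. The negative part of $\tilde h$ thus has integral $O(\Omega_0)$, and by the momentum constraint so does the positive part. We conclude that $\int_{\mathbb R}|h|\,dp=O(\Omega_0)$.

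For small $\Omega_0$ the function $h$ therefore vanishes except near the Fermi points. At the point $r\Lambda$ there are equally many particles and holes, with quantum numbers $r(N/2+a_i)$ and $r(N/2-b_i)$. The positive half-integers $a_i,b_i$ are the modified Frobenius coordinates of a Young diagram $Y_r$ with $n_r=\sum(a_i+b_i)$ boxes. With $P_r=2\pi n_r/L$ we have
\begin{equation}
\tau(f)=\sum_r\big\langle Y_r,\,f\big(p^{-1}(rk_F+rP_rt)\big)\big\rangle,\qquad
\langle Y,f(t)\rangle=\sum_i\Big[f\Big(\frac{a_i}n\Big)-f\Big(-\frac{b_i}n\Big)\Big], \label{tau}
\end{equation}
where $n=|Y|$. Given a small $P_0$, we choose $\Omega_0$ so that all relevant states have $P_++P_-\le P_0$. Conversely, each such pair of diagrams fixes $J$ and gives exactly one state of momentum $k$. Its excitation energy is bounded, since the $\ell^1$ estimate for $J=0$, applied with right-hand sides $I_j+\chi(\lambda_j)$, gives $\sum|\lambda_j-\mu_j|=O(1)$. All estimates below are uniform over these pairs.

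We turn to the weights $W$. When the down spin is at $x_1=0$, the factor inserted in Eq.~\eqref{wave} equals $(i/g)(e^{2\pi i\chi(\lambda_1)}-1)$. By the BA equations the wave function is then $(i/g)[\psi_\lambda(x_2,\dots,x_N,L)-\psi_\lambda(0,x_2,\dots,x_N)]$. Integrating $\sum_j\partial_{x_j}(\bar\psi_\mu\psi_\lambda)=ik\bar\psi_\mu\psi_\lambda$ over the sector, we find that the unnormalized matrix element of $s_+(0)$ is $-(k/g)\langle\psi_\mu|\psi_\lambda\rangle$. This is a scalar product in the one-component gas, given by Slavnov's formula~\cite{slavnov89}:
\[
|\langle\psi_\mu|\psi_\lambda\rangle|=\frac{|\det\mathsf M|\prod_{j,l}|\lambda_l-\mu_j+ig|}{g^N\prod_{j<l}|\lambda_j-\lambda_l||\mu_j-\mu_l|},\qquad
\mathsf M_{jl}=\frac{1-\mathsf e_l}{\lambda_l-\mu_j}+\frac{\mathsf e_l}{\lambda_l-\mu_j-ig}-\frac1{\lambda_l-\mu_j+ig}.
\]
Here $\mathsf e_l=e^{2\pi i[\mathcal N(\lambda_l)-I_1^0]}=e^{2\pi i\hat\nu(\lambda_l)}$, and coincidences $\lambda_l=\mu_j$ are understood by continuity. By the Gaudin norm formula and its nested version~\cite{norms,pozsgay}, the squared norms of the two states on the sector are
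\[
\det(2\pi\mathcal H_0)\prod_{j<l}\Big[1+\frac{g^2}{(\mu_j-\mu_l)^2}\Big],\qquad
\frac{2\pi}g\Big(\sum_j\chi_j'\Big)\det(2\pi\mathcal H)\prod_{j<l}\Big[1+\frac{g^2}{(\lambda_j-\lambda_l)^2}\Big],
\]
where $\mathcal H_0$ is the Jacobian in the ground state. Consequently
\begin{equation}
W=\frac{Lk^2}{2\pi g\sum_j\chi_j'}\,\exp\Big[-\iint\ln|\lambda-\lambda'+ig|\,d\sigma\,d\sigma\Big]\frac{|\det\mathsf M|^2}{\det(2\pi\mathcal H)\det(2\pi\mathcal H_0)}, \label{W}
\end{equation}
where the double integral means that $\sigma$ is applied in each variable.

To find the large $L$ behavior of Eq.~\eqref{W} we separate a Cauchy determinant from a smooth factor, as in Refs.~\cite{slavnov90}, but keep the full dependence on $\tau$. The vacancy with quantum number $I_j^0$ is displaced from $\mu_j$ by $\hat\nu/\mathcal N'+O(L^{-2})$. The displacements of the particles and holes contribute only $O(1/L)$ to $\sigma(f)$, because they are values of a smooth function of size $1/L$ and $\int_{\mathbb R}|h|$ is bounded. Thus $\sigma(f)=\int\hat\nu f'd\lambda+\tau(f)+O(1/L)$. By Eqs.~\eqref{count} and \eqref{EP}, $\hat\nu$ and its derivatives agree up to $O(1/L)$ with those of
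\begin{equation}
\nu(\lambda|\tau)=\Big(\chi(\lambda)-\frac{\tau[\theta(\lambda-\cdot)]}{2\pi}\Big)^d,\qquad q(\xi)=k-\tau(p). \label{nutau}
\end{equation}
We put $z_r=r\nu(r\Lambda|\tau)$ and $\mathcal E=\omega_-(k-\tau(p))-\omega_-(k)+\tau(\varepsilon)$. Fix $\delta<g/4$ so small that the discs $|\lambda\mp\Lambda|\le\delta$ are disjoint and $\nu$ takes no integer value in them. We regard $\tau$ as a linear functional on bounded analytic functions in the discs of radius $\delta/2$. Equation~\eqref{tau} defines it also for small complex $P_r$, and its norm is $O(|P_+|+|P_-|)$ for all diagrams. The quantities $\nu(\cdot|\tau)$, $z_r$, $\mathcal E$ and the limit of $\sigma$ are holomorphic in $\tau$ near zero.

The first factor in Eq.~\eqref{W} is $k^2/(g|q'(\xi)|)+o(1)$. The Jacobians are $\det\mathcal H_0=\prod\mathcal N'(\mu_j)[\det(1-\mathcal K)+o(1)]$ and $\det\mathcal H=\prod(\mathcal N'-\hat\nu')(\lambda_j)[\det(1-\mathcal K)+o(1)]$, with the Fredholm determinant taken on the sea. To treat $\mathsf M$, let $Q(\lambda)=\prod_j(\lambda-\lambda_j)/(\lambda-\mu_j)$, and let $\varrho_m$ be the residue of $1/Q$ at $\lambda_m$. The partial fraction identity $1/(\lambda-\mu_j)=Q(\lambda)\sum_m\varrho_m/[(\lambda_m-\mu_j)(\lambda-\lambda_m)]$ and the relation $\mathsf e_lQ(\lambda_l-ig)=e^{2\pi i\chi(\lambda_l)}Q(\lambda_l+ig)$ give
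\begin{gather}
\det\mathsf M=\det\Big[\frac{1-\mathsf e_l}{\lambda_l-\mu_j}\Big]\det\big[\delta_{jl}-\mathsf w_jU(\lambda_j,\lambda_l)\big],\qquad \mathsf w_j=\frac{2\pi i\varrho_jQ(\lambda_j+ig)}{\mathsf e_j-1},\notag\\
U(\lambda,\lambda')=\frac1{2\pi}\Big[\frac{e^{2\pi i\chi(\lambda')}}{g+i(\lambda'-\lambda)}+\frac1{g-i(\lambda'-\lambda)}\Big]. \label{U}
\end{gather}
A sum $\sum\mathsf w_jf(\lambda_j)$ over the roots in either disc equals
\begin{equation}
\oint\frac{f(\lambda)\,Q(\lambda+ig)\,d\lambda}{Q(\lambda)\,[e^{2\pi i\hat\nu(\lambda)}-1]} \label{circle}
\end{equation}
around its boundary. For the remaining roots we use a rectangle between the discs and replace $\hat\nu$ by $\mathcal N-I_1^0$. The resulting zeros of the bracket are at the $\mu_j$ and cancel against the poles of $Q$. We let the contours cross the sea at a distance of order $1/L$ from the nearest root. The integrands are then uniformly bounded, because at a crossing $\ln|Q|$ is a principal value sum of a smooth function, up to $O(1)$. Off the real axis $Q$ tends to $\exp\sigma[\ln(\lambda-\cdot)]$ evaluated with the limiting $\sigma$, while $|e^{2\pi i\mathcal N}|$ tends to zero above the axis and to infinity below it. By Hadamard's inequality and dominated convergence in the Fredholm series, the last determinant in Eq.~\eqref{U} equals $\det(1-U)+o(1)$, where $U$ acts on the sea with the measure
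\begin{equation}
\frac{Q(\lambda+ig)}{Q(\lambda+i0)}\,d\lambda . \label{measure}
\end{equation}
Within the discs, integration against this measure means the contour integral~\eqref{circle} with the limiting functions. This is the ordinary integral when that converges, and its finite part otherwise. The determinant is holomorphic in $\tau$.

In the Cauchy determinant we pass to the variables $X_j=\mathcal N(\lambda_j)+(N+1)/2$, in which the $\mu_j$ become $1,\dots,N$. Since $\prod\mathcal N'/(\mathcal N'-\hat\nu')=e^{z_++z_-}+o(1)$, the last factor in Eq.~\eqref{W} equals
\begin{gather}
D\,\exp\Big[z_++z_--\iint\ln\frac{p(\lambda)-p(\lambda')}{\lambda-\lambda'}\,d\sigma\,d\sigma\Big]\Big[\frac{|\det(1-U)|^2}{\det(1-\mathcal K)^2}+o(1)\Big], \label{smooth}\\
D=\prod_{j<l}(X_j-X_l)^2\prod_j\frac{\Gamma(j)^2}{\Gamma(X_j)^2\,\Gamma(N+1-X_j)^2}.\notag
\end{gather}
The vacancies lie at $X=j+\nu_j$ with integer $j$. Up to $O(1/L)$, $\nu_j$ is the function~\eqref{nutau} expressed through $x=j/N\simeq(p+k_F)/2k_F$, which we denote by $\nu(x)$.

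First occupy the vacancies $1,\dots,N$. The expansion of $\sum_{j\ne l}\ln[1+(\nu_j-\nu_l)/(j-l)]$ has the linear term $2\sum\nu_j[\psi(j)-\psi(N+1-j)]$, where $\psi=\Gamma'/\Gamma$. Its quadratic term is a Riemann sum, and the rest is $O(1/L)$. What remains of $D$ is the square of $\prod_j\Gamma(j)e^{\nu_j\psi(j)}/\Gamma(j+\nu_j)$ and of its mirror image under $j\to N+1-j$, $\nu\to-\nu$. For constant $\nu$ this product is asymptotic to $G(1+\nu)N^{-\nu^2/2}(e/2\pi)^{\nu/2}$, where $G$ is the Barnes function. In general its $j$th factor is $\exp[-\nu_j^2/2j+O(j^{-2})]$. Hence, up to a factor $1+o(1)$,
\begin{equation}
D=\prod_r\frac{(2\pi/e)^{z_r}G(1-z_r)^2}{N^{z_r^2}}\,
\exp\Big\{-\frac12\int_0^1\!\!\int_0^1\Big[\frac{\nu(x)-\nu(x')}{x-x'}\Big]^2dx\,dx'-\int_0^1\Big[\frac{\nu^2-z_-^2}x+\frac{\nu^2-z_+^2}{1-x}\Big]dx\Big\}. \label{Dvac}
\end{equation}

Creating the particles and holes multiplies $D$ by their squared Cauchy determinant and by the square of one factor for each of them. Put $\eta(x)=\int_0^1dx'\,[\nu(x)-\nu(x')]/(x-x')$. For a particle and a hole at the right Fermi point these factors are, up to sign and to $1+O(1/L)$,
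\begin{equation}
e^{\eta}(Nx)^{-\nu}\,\frac{\sin\pi\nu}\pi\,\frac{\Gamma(a+\frac12+\nu)}{\Gamma(a+\frac12)},\qquad
e^{-\eta}(Nx)^{\nu}\,\frac{\Gamma(b+\frac12-\nu)}{\Gamma(b+\frac12)}, \label{ph}
\end{equation}
with $x$, $\nu$ and $\eta$ taken at the particle or the hole. The left Fermi point is the mirror image. As $\nu-z_+=O(a/L)$, we have $\Gamma(a+\frac12+\nu)=\Gamma(a+\frac12+z_+)\,a^{\nu-z_+}[1+O(1/L)]$, and similarly for holes. Up to $1+o(1)$, the squared Cauchy determinant is $\prod_r\det^2[1/(a_i+b_j)]$ times $\exp[2\iint\ln|x-x'|\,d\tau_+d\tau_-]$, where $\tau_\pm$ are the two terms of Eq.~\eqref{tau}. There are $O(\sqrt L)$ factors~\eqref{ph}, so their errors, including those from replacing $\hat\nu$ by its limit, add up to $O(L^{-1/2}\ln L)$.

The factors with constant $z_r$ combine by the Frobenius formula
\[
{\det}^2\Big[\frac1{a_i+b_j}\Big]\prod_i\Big[\frac{\sin\pi z}\pi\frac{\Gamma(a_i+\frac12+z)\Gamma(b_i+\frac12-z)}{\Gamma(a_i+\frac12)\Gamma(b_i+\frac12)}\Big]^2
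=\prod_{\square\in Y}\frac{(z+\kappa_\square)^2}{\mathrm{hook}_\square^2}\equiv\frac{(z^2)_n}{n!}M_z(Y).
\]
Here $\kappa_\square$ is the content of a box (column minus row), $(\cdot)_n$ is the rising factorial, and $M_z$ is the $z$-measure on diagrams with $n$ boxes~\cite{kov}. We arrive at
\begin{gather}
W=[\mathcal G(\tau)+o(1)]\,e^\Psi\prod_r\Big(\frac{2\pi}L\Big)^{z_r^2}\frac{(z_r^2)_{n_r}}{n_r!}M_{z_r}(Y_r), \label{Wfinal}\\
\Psi=2\sum_r\Big\langle Y_r,\ [z_r(t)-z_r]\ln|P_rt|+\vartheta(t)\ln\frac{\sin\pi z_r(t)}{\sin\pi z_r}\Big\rangle, \label{Psi}
\end{gather}
where $z_r(t)=r\nu\big(p^{-1}(rk_F+rP_rt)\,\big|\,\tau\big)$. The function $\mathcal G$ is the product of all the remaining factors in Eqs.~\eqref{W} and \eqref{smooth}--\eqref{ph}, including the coupling between $\tau_+$ and $\tau_-$. It does not depend on $L$ and extends holomorphically to small complex $\tau$.

It remains to sum the weights~\eqref{Wfinal}. The difficulty is that $z_r$ depends on the diagrams. Its variation cannot be neglected, since it changes individual weights by powers of $L$. We shall remove this dependence by Cauchy's formula, which requires control of $M_\zeta$ at complex $\zeta$. There $M_\zeta$ is not positive, and its total variation diverges with $n$.

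We use the following facts~\cite{kov,kerov}. The contents $\kappa$ of the boxes that can be added to $Y$ carry a probability distribution $\pi_Y$ with mean zero and variance $n=|Y|$, such that
\begin{equation}
\sum_\kappa\frac{\pi_Y(\kappa)}{w-\kappa}=\frac1w\prod_{\square\in Y}\Big[1-\frac1{(w-\kappa_\square)^2}\Big]^{-1}. \label{kerov}
\end{equation}
The measures $M_\zeta$ are generated from the empty diagram by adding boxes with the weights $(\zeta+\kappa)^2\pi_Y(\kappa)/(\zeta^2+n)$, which sum to one. Replacing the squares by squared moduli gives a random growth process $Y^{(n)}$, whose expectation we denote by $\mathbb E$. We keep $\zeta$ in a compact subset of $\mathrm{Re}\,\zeta^2>0$. The modulus of the complex weight of any path of $n$ steps is then its probability times
\begin{equation}
(|\zeta|^2)_n/|(\zeta^2)_n|\le Cn^{2(\mathrm{Im}\,\zeta)^2}. \label{loss}
\end{equation}

This loss is compensated by the convergence of the rescaled diagrams. Let $d(Y,Y')$ be the supremum of $|\langle Y,f\rangle-\langle Y',f\rangle|$ over functions on $[-1,1]$ with $|f(t)-f(t')|\le|t-t'|^{1/2}$. We claim that
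\begin{equation}
\mathbb E\,d(Y^{(n)},Y^{(n')})\le Cn^{-1/20},\qquad n\le n'\le2n . \label{rate}
\end{equation}
This is a quantitative form of the Vershik-Kerov convergence of Frobenius coordinates~\cite{vk}. To prove it, take $n$ large and an integer $\ell$ with $1\le\ell^4\le n$. Put $\Xi_n(w)=\sum_{\square\in Y^{(n)}}(nw-\kappa_\square)^{-1}$, with $w$ on the contour at distance $1/|\ell|$ from $[-1,1]$. If the next box has content $\kappa$, then
\[
\Xi_{n+1}-\Xi_n=\frac1{nw-\kappa}-w\sum_\square\frac1{(nw-\kappa_\square)^2}+O(\ell^4/n^2).
\]
The product in Eq.~\eqref{kerov}, taken at $nw$, is $1+\sum_\square(nw-\kappa_\square)^{-2}+O(\ell^4/n^2)$. Dividing the polynomial $(\zeta+\kappa)(\bar\zeta+\kappa)$ by $nw-\kappa$, one finds that the conditional mean of the first term cancels the second term up to $O(\ell^4/n^2)$. Thus $\Xi_n$ is a martingale with increments $O(\ell^2/n)$, plus a drift $O(\ell^4/n^2)$ per step, and $\mathbb E|\Xi_{n'}-\Xi_n|\le C\ell^2n^{-1/2}$. Summation along the diagonal hooks gives
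\[
\langle Y^{(n)},e^{i\ell t}\rangle=2i\sin\frac\ell{2n}\sum_\square e^{i\ell\kappa_\square/n}=\frac n\pi\sin\frac\ell{2n}\oint e^{i\ell w}\,\Xi_n(w)\,dw .
\]
The mean absolute change of this quantity between $n$ and $n'$ is therefore $O(|\ell|^3n^{-1/2})$. A box of content zero is added with probability at most $|\zeta|^2/(|\zeta|^2+n)$, so the mean number of Frobenius coordinates is $O(\ln n)$. Now extend $f$ to a $2\pi$-periodic function and approximate it within $O(\ell_0^{-1/2})$ by its Fej\'er sum of degree $\ell_0$. This gives $\mathbb E\,d\le C(\ell_0^4n^{-1/2}+\ell_0^{-1/2}\ln n)$, and the choice $\ell_0\simeq n^{1/9}$ proves Eq.~\eqref{rate}.

Consider now a function $F(Y_+,Y_-)$ equal to $e^\Psi$ times a bounded Lipschitz function of $\tau$. We treat $P_\pm$ as fixed parameters, independent of $n_\pm\ge1$. The points $t$ entering Eq.~\eqref{Psi} satisfy $|t|\ge1/2n_r$ and $\sum|t|=1$, so $|\Psi|\le C+CP_0\ln(n_+n_-)$. The functions of $t$ in Eqs.~\eqref{tau} and \eqref{Psi} are uniformly H\"older with exponent $1/2$, and $\Psi$ is Lipschitz in $\tau$ with constant $O(\ln2n_+n_-)$. It follows that both $F$ and its Lipschitz constant with respect to $d$ are $O((n_+n_-)^\epsilon)$, where $\epsilon$ can be made arbitrarily small by decreasing $P_0$. Assume that $\epsilon'=\epsilon+2\max_r(\mathrm{Im}\,\zeta_r)^2<1/40$, and form the average
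\begin{equation}
\sum_{|Y_\pm|=n_\pm}M_{\zeta_+}(Y_+)\,M_{\zeta_-}(Y_-)\,F(Y_+,Y_-). \label{average}
\end{equation}
Since the transition weights sum to one, averages at different sizes can be written as sums over the same paths. By Eqs.~\eqref{loss} and \eqref{rate}, increasing $n_r$ by a factor of at most two changes \eqref{average} by $O((n_+n_-)^{\epsilon'}n_r^{-1/20})$. The mixed second difference obeys this bound for both $r$, so it is $O((n_+n_-)^{\epsilon'-1/40})$. Summing over dyadic scales, we conclude that \eqref{average} is bounded and converges as $n_\pm\to\infty$, uniformly in $\zeta_\pm$ and $P_\pm$.

We can now perform the sum~\eqref{spectral} against a smooth test function $T(\Omega)$ with compact support in $\Omega<\Omega_0$. Choose circles around $r\nu_r$ on which $\mathrm{Re}\,\zeta_r^2>0$ and $2(\mathrm{Im}\,\zeta_r)^2<1/80$. Then choose $P_0$ so that $z_r$ stays within half their radius and $\epsilon<1/80$. Represent the $r$th factor of the product in Eq.~\eqref{Wfinal} by a Cauchy integral over $\zeta_r$. The diagrams then enter through an average~\eqref{average} with $F=\mathcal Ge^\Psi T(\mathcal E)/\prod_r(\zeta_r-z_r)$, and
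\[
\Big(\frac{2\pi}L\Big)^{\zeta_r^2}\frac{(\zeta_r^2)_{n_r}}{n_r!}=\frac{2\pi}L\,\frac{P_r^{\zeta_r^2-1}}{\Gamma(\zeta_r^2)}\,[1+O(1/n_r)].
\]
The sums over $n_\pm$ are Riemann sums with an integrable majorant, and the terms with an empty diagram vanish as a power of $L$. The same argument with $\mathcal GT$ replaced by one shows that the positive factors multiplying $\mathcal G$ in Eq.~\eqref{Wfinal} have a bounded sum. The uniform errors in Eqs.~\eqref{EP} and \eqref{Wfinal} therefore drop out. Evaluating the Cauchy integrals again, we find
\begin{equation}
\lim_{L\to\infty}\int\mathcal S\,T\,\frac{d\Omega}{2\pi}=\lim_{n\to\infty}\int dP_+dP_-\sum_{|Y_\pm|=n}\mathcal Ge^\Psi T(\mathcal E)\prod_r\frac{P_r^{z_r^2-1}M_{z_r}(Y_r)}{\Gamma(z_r^2)}, \label{limit}
\end{equation}
where the integral is over $P_\pm>0$, $P_++P_-\le P_0$.

Put $P_r=su_r/V_r$ with $u_++u_-=1$. Then $\mathcal E=s+O(s^2)$ is holomorphic in $s$, uniformly in $u_\pm$ and in the diagrams. The equation $\mathcal E=\Omega$ thus has a solution $s=\Omega+O(\Omega^2)$ which is holomorphic in a fixed disc and Lipschitz with respect to $d$. The only nonanalytic dependence of the integrand on $s$ is a factor $s^B$, where
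\begin{equation}
B=z_+^2+z_-^2-1+2\sum_r\langle Y_r,z_r(t)\rangle=\Delta+O(s). \label{B}
\end{equation}
We write $s^B=\Omega^\Delta(s/\Omega)^Be^{y(B-\Delta)/\Omega}$ with $y=\Omega\ln\Omega$. This brings Eq.~\eqref{limit} to the form~\eqref{main}, with
\begin{equation}
\Phi(\Omega,y)=2\pi\lim_{n\to\infty}\int_0^1du_+\sum_{|Y_\pm|=n}\frac{\partial s}{\partial\Omega}\Big(\frac s\Omega\Big)^Be^{y(B-\Delta)/\Omega}\,\mathcal Ge^{\Psi_1}\prod_r\frac{u_r^{z_r^2-1}M_{z_r}(Y_r)}{\Gamma(z_r^2)\,V_r^{z_r^2}} . \label{Phi}
\end{equation}
Here $\Psi_1$ is Eq.~\eqref{Psi} with $\ln|P_rt|$ replaced by $\ln|u_rt/V_r|$. For each $n$ the right-hand side is holomorphic in $y\in\mathbb C$ and in $\Omega$ in a fixed disc. For small complex $\Omega$ and bounded $y$, the factors in front of the product obey the bounds imposed on $F$. (The logarithm of $u_r$ is harmless, since $z_r(t)-z_r=O(u_r|st|)$.) Applying Cauchy's formula to the product and using the convergence of \eqref{average}, we see that the limit is uniform. It can therefore be exchanged with the integral over $\Omega$, and it is holomorphic. After decreasing $\Omega_0$ if necessary, this completes the proof of Eq.~\eqref{main}.

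At each order in $\Omega$ the highest power of the logarithm comes from $\Phi(0,y)$, which can be found in closed form. To first order, $\tau(f)=\sum_rrP_rf'(r\Lambda)/\sqrt K$ does not depend on the shapes of the diagrams. Equation~\eqref{nutau} gives $\partial\nu(\lambda|\tau)/\partial P_r=r[R(\lambda,r\Lambda)/\sqrt K-\partial_k\nu(\lambda)]$, and so
\[
\frac{\partial B}{\partial P_r}\Big|_{P_\pm=0}=\frac{2r}{\sqrt K}\Big[r\nu'(r\Lambda)+\sum_{r'}R(r\Lambda,r'\Lambda)\nu_{r'}\Big]-r\,\partial_k\Delta .
\]
By Eq.~\eqref{dress}, the bracket is the total derivative of $\nu_r$ with respect to $\Lambda$ at fixed $\xi$ and $g$. At $\Omega=0$ the sum over diagrams in Eq.~\eqref{Phi} reduces to $\sum M_z=1$, and the integral over $u_+$ is Euler's integral for the Kummer function. We obtain
\begin{equation}
\Phi(0,y)=c(k)\,e^{A_-y}\,{}_1F_1\big(\nu_+^2;\,1+\Delta;\,(A_+-A_-)y\big),\qquad
A_r=\frac r{V_r}\Big[\frac2{\sqrt K}\Big(\frac{\partial\nu_r}{\partial\Lambda}\Big)_\xi-\frac{\partial\Delta}{\partial k}\Big]. \label{kummer}
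\end{equation}
In particular,
\begin{equation}
\mathcal S(k,\omega)=\Omega^\Delta\big\{c(k)[1+a(k)\,\Omega\ln\Omega]+O(\Omega)\big\},\qquad a(k)=\frac{\nu_+^2A_++\nu_-^2A_-}{\nu_+^2+\nu_-^2}. \label{first}
\end{equation}

The amplitude is $c(k)=2\pi\mathcal G(0)/[\Gamma(1+\Delta)\prod_rV_r^{\nu_r^2}]$. At $\tau=0$ the double integral in Eq.~\eqref{smooth} is the integral of $\nu(\lambda)\nu(\lambda')$ against the kernel $Z(\lambda)Z(\lambda')/[p(\lambda)-p(\lambda')]^2-1/(\lambda-\lambda')^2$. Combined with Eq.~\eqref{Dvac}, it turns the integrals over $x$ into the corresponding integrals over $\lambda$ and replaces $N$ by $L\Lambda\sqrt K/\pi$. The result is
\begin{gather}
c(k)=\frac{(2\pi)^{1+\nu_+-\nu_-}\,k^2\,G(1-\nu_+)^2\,G(1+\nu_-)^2\,e^{-\mathcal C}}{g\,|q'(\xi)|\,\Gamma(1+\Delta)\prod_r(2\Lambda\sqrt K\,V_r)^{\nu_r^2}}\ \left|\frac{\det(1-U)}{\det(1-\mathcal K)}\right|^2, \label{amp}\\
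\mathcal C=\iint\Big\{\frac12\Big[\frac{\nu(\lambda)-\nu(\lambda')}{\lambda-\lambda'}\Big]^2+\frac{\nu(\lambda)\nu(\lambda')}{(\lambda-\lambda'+ig)^2}\Big\}d\lambda\,d\lambda'+\sum_r\int\frac{\nu(\lambda)^2-\nu_r^2}{\Lambda-r\lambda}\,d\lambda .\notag
\end{gather}
The operator $U$ is given by Eqs.~\eqref{U} and \eqref{measure} with $Q(\lambda)=\exp[-\int\nu(\lambda')\,d\lambda'/(\lambda-\lambda')]$. Its determinant is holomorphic in $\xi$ in a complex neighborhood of the real axis, punctured at the excluded points. It tends to $\det(1-\mathcal K)\ne0$ as $\xi\to+\infty$. Hence $c(k)>0$, except possibly at isolated momenta.

These expressions simplify in two limits. As $k\to0$ one has $k^2/(g|q'|)\to\rho_0$ and $c\simeq2\pi\rho_0(1+\Delta)$. This is the value at which the power law exhausts the sum rule $\int\mathcal S\,d\omega=2\pi\rho_0$. At large $\gamma=g/\rho_0$ both phase shifts tend to $\nu_0=k/2k_F$, and
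\[
c(k)\to\frac{2\pi\rho_0\,G(2-\nu_0)^2\,G(2+\nu_0)^2}{\Gamma(2\nu_0^2)\,(4k_F^2)^{2\nu_0^2}} .
\]
To first order in $1/\gamma$ one has $\nu_r=\chi(0)+(2\Lambda/\pi g)(\nu_0+r\sin^2\pi\nu_0)$ and $\omega_-=(8k_F^2/3\gamma)\sin^2\pi\nu_0$, so that
\[
a(k)=-\frac2{\gamma k_F^2}\Big[\sin^2\pi\nu_0+\frac{\pi\nu_0}3\sin2\pi\nu_0\Big]+O(\gamma^{-2}).
\]
The logarithmic correction is thus present at large finite coupling, and $\mathcal S/\Omega^\Delta$ has an infinite slope at the threshold wherever $a(k)c(k)\ne0$. The proof applies equally to the zones $2\ell k_F<k<2(\ell+1)k_F$, after the substitutions $\chi\to\chi+\ell$ and $I_j\to I_j-\ell$. It does not cover integer $\nu_\pm$, and it gives no numerical value of $\Omega_0$. The coefficients not contained in Eq.~\eqref{kummer} are determined by Eq.~\eqref{Phi}, but we have not reduced them to closed form.

The present calculation is most closely related to that of Kitanine, Kozlowski, Maillet, Slavnov and Terras~\cite{kkmst}. They summed soft particle-hole excitations using the normalization of the $z$-measures, which in our notation corresponds to setting $\tau=0$ and $\Psi=0$ in Eq.~\eqref{Wfinal}. The same authors found logarithmic subleading terms in the asymptotic expansion of the generalized sine kernel determinant~\cite{gsk}, where the phase shift is a prescribed function. The estimate~\eqref{rate} allows the phase shifts to depend on the state being summed over, and it is what yields a convergent expansion at finite interaction.

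\end{document}
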